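\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[a4paper]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}[1]{\C\mathbb P^{#1}}
\newcommand{\db}{\bar\partial}
\newcommand{\lck}{\textsc{lck}}
\newcommand{\A}{\mathcal A}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ree}{\operatorname{Re}}
\newcommand{\vs}{\varsigma}

\numberwithin{equation}{section}
\newtheorem{te}{Theorem}[section]
\newtheorem{lm}[te]{Lemma}
\newtheorem{pr}[te]{Proposition}
\newtheorem{co}[te]{Corollary}
\newtheorem*{te*}{Theorem}
\theoremstyle{definition}
\newtheorem{de}[te]{Definition}
\newtheorem{re}[te]{Remark}
\newtheorem{ex}[te]{Example}

\begin{document}

\title[A Kodaira embedding theorem in LCK geometry]{A Kodaira embedding theorem for K\"ahler covers in locally conformal K\"ahler geometry}
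\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(K,\Gamma)$ be the minimal presentation of a compact locally conformal K\"ahler manifold which is not globally conformal K\"ahler. We prove that if the dilation factors of a basis of $\Gamma$ are algebraically independent, then every compact subset of $K$ is embedded in projective space by a meromorphic map defined on all of $K$. No potential, symmetry or curvature condition is assumed, and the rank is arbitrary. The same holds whenever the Morse--Novikov class comes from the compactly supported cohomology of $K$, for instance when the manifold has the homotopy type of a compact K\"ahler manifold. Thus any obstruction to the projectivity of $K$ is arithmetic: if $K$ has finitely generated homology and the embeddings do not exist, the dilation factors are units of a number field.
\end{abstract}

\maketitle

\section{Introduction}

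A compact K\"ahler manifold need not carry any non-constant meromorphic function. Kodaira's theorem identifies the obstruction: the manifold is projective exactly when some K\"ahler class is rational. A compact locally conformal K\"ahler (briefly, \lck) manifold $M$ is the quotient of a K\"ahler manifold $K$ by a group $\Gamma$ of holomorphic homotheties. If $M$ is not globally conformal K\"ahler, it is never projective \cite{Vai}. The natural counterpart of Kodaira's question then concerns $K$.

We take $K$ minimal, so that $\Gamma$ is identified with its group of dilation factors. This is a subgroup of $\R^+$, and its rank is the \emph{rank} of $M$ \cite{GOPP}. Parton and Vuletescu \cite{PV} computed it for the manifolds of Oeljeklaus and Toma \cite{OT}, whose dilation factors are algebraic units. By \cite{DV}, their computation covers all the Oeljeklaus--Toma manifolds which are \lck. One would like to know what the arithmetic nature of the dilation factors says about a general \lck\ manifold.

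The function theory of $K$ is understood in special classes. If $M$ has an automorphic potential, rank one and dimension at least $3$, Ornea and Verbitsky proved that $K$ is a punctured affine cone \cite{OVpot,OVbook}. For Kato manifolds, $K$ is built from iterated modifications of a ball \cite{Bru,IOP}. In both cases one starts from a strongly pseudoconvex hypersurface. A general \lck\ manifold provides no such hypersurface. For general $M$, the pseudo-effectivity of the weight bundle and the absence of balanced metrics have been proved very recently \cite{GO,PSY}, but these results do not produce holomorphic objects on $K$. We prove the following.

\begin{te*}
Let $M$ be a compact \lck\ manifold of complex dimension $n\ge2$, not globally conformal K\"ahler, with minimal presentation $(K,\Gamma)$. At least one of the following holds.
\begin{enumerate}
\item For every compact set $C\subset K$ there is a meromorphic map $K\dashrightarrow\CP{2n+1}$ which is a holomorphic embedding near $C$.
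\item The dilation factors of a basis of $\Gamma$ satisfy a non-trivial polynomial equation with integer coefficients. If moreover $H_1(K,\Z)$ and $H_2(K,\Z)$ are finitely generated, all the dilation factors are units of a number field.
\end{enumerate}
If $M$ is homotopy equivalent to a compact K\"ahler manifold, then \textup{(1)} holds.
\end{te*}

This follows from a cohomological criterion in the style of Kodaira, Theorem~\ref{embedding}. The rationality hypothesis is replaced there by a condition which holds generically. The reason is that periods of the K\"ahler form become very large at one end of $K$, where rounding them to integers does no harm. The rounding does destroy positivity near the other end, and the work consists in constructing sections in spite of this. In rank one the resulting obstruction space has finite dimension. In higher rank it has only finite density, and we control it by averaging over a one-parameter family of line bundles.

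The closest earlier work is the proof of the Global Spherical Shell conjecture \cite{OAI}, see also \cite{Li}. It uses asymptotically trivial line bundles with compactly supported Chern class, and weighted index theory, on the cyclic cover of a surface of class VII. The Fourier--Laplace transform on periodic ends goes back to Taubes \cite{Tau}. A generic vanishing theorem related to our Lemma~\ref{generic} was proved for \lck\ manifolds with potential in \cite{OVV}. Our averaging argument is a case of Connes' dimension theory \cite{Con}, written as a mass transport \cite{BLPS}; compare \cite{GHS} for sections on coverings. Peak sections are used as in \cite{Tia}.

The theorem falls short of a classification. It does not settle Vaisman's problem whether $M$ can have the homotopy type of a K\"ahler manifold, and we know no example in which (1) fails.

The paper is organized as follows. Section~\ref{pres} introduces the cohomological condition. Section~\ref{lap} studies the Laplacian on automorphic forms. In Section~\ref{bundles} we construct the line bundles, and in Section~\ref{sections} their sections. Section~\ref{dil} contains the proof of the Theorem, with consequences and examples. The standard results we use are collected in Section~\ref{background}.

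\section{Presentations and classes of compact type}\label{pres}

Throughout, $M$ is compact and connected, of complex dimension $n\geq 2$. The Hermitian form $\omega$ satisfies $d\omega=\theta\wedge\omega$, with $\theta$ closed and not exact. We write $dd^c=i\partial\db$. The curvature of a unitary connection $\nabla$ on a line bundle means the real form $i\nabla^2$.

Let $K$ be the smallest cover on which $\theta$ is exact, and $\Gamma\simeq\Z^r$ its deck group. Choose $\sigma\colon K\to\R$ with $d\sigma=-\theta$. Then $\Omega=e^\sigma\omega$ is K\"ahler, and
\[
\gamma^*\sigma=\sigma+\ell(\gamma),\qquad \gamma^*\Omega=\rho(\gamma)\Omega,\qquad \rho=e^{\ell},
\]
where $\ell\colon\Gamma\to\R$ is an injective homomorphism. The numbers $\rho(\gamma)$ are the \emph{dilation factors}, and $r$ is the \emph{rank}. We fix a relatively compact Borel fundamental domain $F\subset K$, and a smooth map $h\colon K\to\R^r$ with $\gamma^*h=h+\gamma$.

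Let $\widehat\Gamma$ be the torus of unitary characters of $\Gamma$, with Haar probability measure $d\tau$. A form $\alpha$ on $K$ has \emph{weight} $(\tau,t)\in\widehat\Gamma\times\C$ if $\gamma^*\alpha=\tau(\gamma)e^{t\ell(\gamma)}\alpha$ for all $\gamma$. We omit $\tau$ when it is trivial. The cohomology of forms of weight $1$ is the Morse--Novikov cohomology $H^*_\theta(M)$, and $[\Omega]\in H^2_\theta(M)$ is the \emph{Morse--Novikov class} \cite{OVmn}.

\begin{de}\label{ctype}
The class $[\Omega]$ is \emph{of compact type} if
\begin{equation}\label{decomp}
\Omega=\sum_{i=1}^{m}c_i\sum_{\gamma\in\Gamma}e^{-\ell(\gamma)}\gamma^*\eta_i+d\Lambda ,
\end{equation}
where $c_i\in\R$, the real $1$-form $\Lambda$ has weight $1$, and $\eta_i$ is the curvature of a Hermitian line bundle $E_i$ on $K$ with a unitary connection, both trivialized outside a compact set.
\end{de}

The bundles $E_i$ are not assumed holomorphic, so the condition is topological. It says that $[\Omega]$ is a real combination of classes obtained by summation from $H^2_c(K,\Z)$.

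For $z\in\Hom(\Gamma,\C^*)$, let $b_j(z)$ be the $j$-th Betti number of the complex of forms on $K$ satisfying $\gamma^*\alpha=z(\gamma)\alpha$. We call $z$ \emph{regular} if all the functions $b_j$ take their minimal value at $z$.

\begin{lm}\label{regular}
The non-regular characters form a proper algebraic subset of $\Hom(\Gamma,\C^*)$, defined over $\Q$. If $\rho$ is regular, then $[\Omega]$ is of compact type.
\end{lm}

\begin{proof}
Triangulate $M$. The compactly supported integral cochains of $K$ form a finite complex $C^\bullet$ of free $\Z[\Gamma]$-modules of finite rank. The map $c\mapsto\sum_\gamma z(\gamma)^{-1}\gamma^*c$ identifies its specialization at $z$ with the complex of $z$-equivariant cochains. So $z$ is regular exactly when all the specialized differentials have maximal rank. Failure of this condition is expressed by the vanishing of minors, which lie in $\Z[\Gamma]$.

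Suppose that $C^2\to C^3$ has maximal rank at $\rho$. By Cramer's rule, its kernel at $\rho$ is spanned over $\R$ by specializations of cocycles of $C^2$. Each such cocycle represents the Chern class of a line bundle trivialized outside a compact set. The de Rham theorem now gives \eqref{decomp}.
\end{proof}

\section{The Laplacian on automorphic forms}\label{lap}

Let $\Delta=\db\db^*+\db^*\db$ be the Laplacian of $(K,\Omega)$. The operators $\db^*$ and $\Delta$ lower $t$ by one, and $P=e^\sigma\Delta$ commutes with $\Gamma$. Let $\A^q(\tau,t)$ be the space of smooth $(0,q)$-forms of weight $(\tau,t)$. In this section norms and covariant derivatives refer to $\omega$, and $|\cdot|_0$ is the norm of $L^2(K,\omega)$.

\begin{lm}\label{generic}
Fix $q$ and $\tau$. Then $P$ is bijective on $\A^q(\tau,t)$ for all $t$ outside a discrete subset of $\C$.
\end{lm}

\begin{proof}
Write $\tau(\gamma)=e^{i\langle y,\gamma\rangle}$. Conjugation by $e^{t\sigma+i\langle y,h\rangle}$ turns $P$ into an elliptic operator on $M$ of index zero, depending polynomially on $(y,t)$. By the analytic Fredholm theorem, it is enough to find one $t$ at which $P$ is injective. Suppose there is none.

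Take $\Ree t=(q+1-n)/2$ and $0\ne w\in\A^q(\tau,t)$ with $\Delta w=0$. For this value of $\Ree t$, the forms $|dw|^2_\Omega\Omega^n$, $|d^*w|^2_\Omega\Omega^n$ and the boundary terms in Green's formula are $\Gamma$-invariant. We may therefore integrate by parts on $M$. Since $\Omega$ is K\"ahler, the Hodge Laplacian is $2\Delta$, and we get $dw=0$. Hence $\bar w$ is a holomorphic $q$-form of weight $(\bar\tau,\bar t)$.

By Grauert's theorem, the set of $s\in\C$ for which there is a non-zero holomorphic $q$-form of weight $(\bar\tau,s)$ is analytic. It contains a real line, so it is all of $\C$. We show that this is impossible.

The statement is unaffected by a conformal change of $\omega$, so assume $dd^c\omega^{n-1}=0$. Stokes' formula gives
\[
\int_M dd^c\sigma\wedge\omega^{n-1}=(n-1)\int_M d\sigma\wedge d^c\sigma\wedge\omega^{n-1}>0 .
\]
Hence there is $\varphi\in C^\infty(M)$ such that $\sigma'=\sigma+\varphi$ satisfies $\operatorname{tr}_\omega dd^c\sigma'=c$, a positive constant. Let $\alpha\neq0$ be a holomorphic $q$-form of weight $(\bar\tau,s)$. The function $\log|\alpha|^2_\omega-2(\Ree s)\sigma'$ descends to $M$. At its maximum we obtain $0\ge -C-2c\Ree s$, where $C$ depends only on the curvature of $\omega$. This fails for $\Ree s\ll0$.
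\end{proof}

Invertibility is an open condition and $\widehat\Gamma$ is compact. So Lemma~\ref{generic} has the following consequence.

\begin{co}\label{circles}
Fix $q$ and $t_0\in\R$. There are a finite smooth partition of unity $\{\zeta_\nu\}$ on $\widehat\Gamma$ and circles $C_\nu$, with centre $t_0$ and radius less than $1/8$, with this property: for $\tau\in\operatorname{supp}\zeta_\nu$ and $t\in C_\nu$, the operator $P$ is bijective on both $\A^q(\tau,t)$ and $\A^q(\tau,t+1)$. The inverses depend smoothly on $(\tau,t)$.
\end{co}

For a compactly supported form $u$ on $K$, put
\[
\hat u(\tau,t)=\sum_{\gamma\in\Gamma}\tau(\gamma)^{-1}e^{-t\ell(\gamma)}\gamma^*u .
\]
The sum is locally finite. It has weight $(\tau,t)$, it is entire in $t$, and $\int\hat u(\tau,t)\,d\tau=u$. We also set
\[
\mathfrak m(x)=\max(e^{3x/8},e^{5x/8}),\qquad x\in\R .
\]

\begin{pr}\label{dbar}
Let $\eta$ be a smooth, compactly supported, $\db$-closed $(0,2)$-form on $K$. There is a smooth $(0,1)$-form $\xi$ with $\db\xi=\eta$ such that, for all $j$ and $N$,
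\[
|\nabla^j\xi|\le C_{j,N}\,(1+|h|)^{-N}\,\mathfrak m(\sigma).
\]
\end{pr}

\begin{proof}
Apply Corollary~\ref{circles} with $q=2$ and $t_0=1/2$. For $\tau\in\operatorname{supp}\zeta_\nu$ and $t\in C_\nu$, let $w\in\A^2(\tau,t+1)$ solve $\Delta w=\hat\eta(\tau,t)$. The form $\db^*\db w$ lies in $\A^2(\tau,t)$, and $\Delta\db^*\db w=\db^*\db\hat\eta=0$. So it vanishes. Thus $\xi(\tau,t)=\db^*w$ has weight $(\tau,t)$ and satisfies $\db\xi(\tau,t)=\hat\eta(\tau,t)$. Define
\[
\xi=\sum_\nu\int_{\widehat\Gamma}\zeta_\nu(\tau)\,\frac1{2\pi i}\oint_{C_\nu}\xi(\tau,t)\,\frac{dt}{t-t_0}\,d\tau .
\]
Cauchy's formula gives $\db\xi=\int\hat\eta(\tau,t_0)\,d\tau=\eta$.

The form $\gamma^*\xi$ is given by the same integral, with the extra factor $\tau(\gamma)e^{t\ell(\gamma)}$. On $C_\nu$ we have $|e^{t\ell(\gamma)}|\le\mathfrak m(\ell(\gamma))$. On $F$, the integral in $\tau$ is a Fourier coefficient of a smooth function, so it decays faster than any power of $|\gamma|$. The same applies to derivatives.
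\end{proof}

\begin{pr}\label{carleman}
For each $\kappa\in\R$ there is $C$ such that, for all $b\in\R$ and all smooth compactly supported $(0,1)$-forms $u$,
\[
\big|e^{\kappa(\sigma+b)}u\big|_0\le C\,\big|e^{\kappa(\sigma+b)+|\sigma+b|/8}\,Pu\big|_0 .
\]
\end{pr}

\begin{proof}
Both $P$ and $\omega$ are $\Gamma$-invariant. Translating $u$, we may assume that $b$ lies in a fixed bounded interval, and then that $b=0$. Apply Corollary~\ref{circles} with $q=1$ and $t_0=-\kappa$. For $\tau\in\operatorname{supp}\zeta_\nu$,
\[
\hat u(\tau,t_0)=\frac1{2\pi i}\oint_{C_\nu}P^{-1}\,\widehat{Pu}(\tau,t)\,\frac{dt}{t-t_0},
\]
and $P^{-1}$ is uniformly bounded for the norm of $L^2(F)$. By Parseval's identity, $\int\|\hat u(\tau,t)\|_{L^2(F)}^2\,d\tau$ is comparable with $|e^{-(\Ree t)\sigma}u|_0^2$, uniformly for bounded $t$. The same holds for $Pu$. Square the norm of the formula above, multiply by $\zeta_\nu$, integrate in $\tau$ and sum over $\nu$. Since $|\Ree t+\kappa|<1/8$ on each circle, the estimate follows.
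\end{proof}

\section{Line bundles on the minimal cover}\label{bundles}

For $b\in\R$ we write
\[
\vs=\vs_b=\sigma+b,\qquad \Omega_b=e^b\Omega=e^{\vs}\omega .
\]
Pull-back by $\gamma$ takes $\vs_b$ and $\Omega_b$ to $\vs_{b+\ell(\gamma)}$ and $\Omega_{b+\ell(\gamma)}$. In the next statement, $O(\cdot)$ is a bound for a tensor and for each of its covariant derivatives, measured with $\omega$, with constants independent of $b$.

\begin{pr}\label{family}
Suppose that $[\Omega]$ is of compact type. There are Hermitian holomorphic line bundles $L_b$ on $K$, for $b\in\R$, with the following properties.
\begin{enumerate}
\item\label{curv} The curvature of $L_b$ is $\Theta_b=\Omega_b+O(\mathfrak m(\vs))$.
\item\label{triv} There is $S_0$, independent of $b$, such that on $\{\vs<-S_0\}$ the bundle $L_b$ has a smooth unitary frame with connection form $O(e^{3\vs/8})$.
\item\label{equi} There are natural isomorphisms $\gamma^*L_b\simeq L_{b+\ell(\gamma)}$.
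\item\label{borel} Over any compact set, the underlying Hermitian bundle is constant for $b$ in each interval of a locally finite partition of $\R$, and the connection depends on $b$ in a Borel way.
\end{enumerate}
\end{pr}

\begin{proof}
Start from \eqref{decomp}. Round $c_ie^{b-\ell(\gamma)}$ towards zero to an integer $n_{i,\gamma}$, and put $\varepsilon_{i,\gamma}=c_ie^{b-\ell(\gamma)}-n_{i,\gamma}$. Then
\begin{equation}\label{eps}
|\varepsilon_{i,\gamma}|\le C\min\big(1,e^{b-\ell(\gamma)}\big).
\end{equation}
Since the $E_i$ are trivialized outside a compact set, the product
\[
L_b=\bigotimes_{i,\gamma}(\gamma^*E_i)^{\otimes n_{i,\gamma}}
\]
is locally finite. Let $\nabla^0$ be its product connection. By Proposition~\ref{dbar}, choose $\xi_i$ with $\db\xi_i=\eta_i^{0,2}$, and set
\[
A=\sum_{i,\gamma}\varepsilon_{i,\gamma}\,\gamma^*(\xi_i+\bar\xi_i).
\]
We claim that $A=O(\mathfrak m(\vs))$. At a given point put $x=\sigma+\ell(\gamma)$, so that $b-\ell(\gamma)=\vs-x$. By \eqref{eps}, $|\varepsilon_{i,\gamma}|\le Ce^{a(\vs-x)}$ for every $a\in[0,1]$. Taking $a=5/8$ when $x\ge0$ and $a=3/8$ when $x<0$, we get
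\[
|\varepsilon_{i,\gamma}|\,\mathfrak m(x)\le C\,\mathfrak m(\vs).
\]
The sum $\sum_\gamma(1+|h+\gamma|)^{-N}$ is bounded for $N>r$, and the claim follows. The same estimate holds for $\sum\varepsilon_{i,\gamma}\gamma^*\eta_i$.

The unitary connection $\nabla^0-i(e^b\Lambda+A)$ has curvature
\[
\Theta_b=\Omega_b+\sum_{i,\gamma}\varepsilon_{i,\gamma}\,\gamma^*\big(d(\xi_i+\bar\xi_i)-\eta_i\big).
\]
This form has type $(1,1)$. So the connection defines a holomorphic structure, and \eqref{curv} holds.

The factor $\gamma^*E_i$ is trivialized outside a set on which $\vs-(b-\ell(\gamma))$ is uniformly bounded, and $n_{i,\gamma}=0$ for $b-\ell(\gamma)\ll0$. As $e^b\Lambda=O(e^\vs)$, this proves \eqref{triv}. Finally, $n_{i,\gamma}$ and $\varepsilon_{i,\gamma}$ depend only on $i$ and $b-\ell(\gamma)$, and only finitely many factors are non-trivial over a compact set. This gives \eqref{equi} and \eqref{borel}.
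\end{proof}

\begin{re}
The bundle $L_b$ is positive for $\vs\gg0$. Its curvature has no definite sign elsewhere, and the metric $\Omega_b$ is incomplete. So H\"ormander's theorem does not apply.
\end{re}

\section{The embedding theorem}\label{sections}

We keep the hypothesis that $[\Omega]$ is of compact type. In this section $\|\cdot\|$, $(\cdot,\cdot)$ and adjoints refer to $\Omega_b$ and to the metric of $L_b$. Let $\square$ be the $\db$-Laplacian on $L_b$-valued $(0,1)$-forms, and put
\[
\|u\|_-=\|e^{-2|\vs|}u\|,\qquad \|u\|_+=\|e^{2|\vs|}u\| .
\]
All constants are independent of $b$.

Suppose that $M$ is covered by small $\omega$-balls, and choose lifts $B_1,\dots,B_{N}$ to $K$, with centres $y_1,\dots,y_N$. On $\gamma B_i$ we trivialize $\Lambda^{0,1}\otimes L_b$ by radial parallel transport. The mean value of a form $u$ on $\gamma B_i$ is then a vector in the $n$-dimensional fibre at $\gamma y_i$. Given $S_1>0$, let $\mathcal E_b$ be the Hilbert sum of these fibres over all $(i,\gamma)$ with $|\vs(\gamma y_i)|\le S_1$. Let $Eu\in\mathcal E_b$ be the collection of the mean values.

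\begin{lm}\label{apriori}
The balls and the number $S_1$ can be chosen so that, for all $b$ and all smooth compactly supported $u$,
\begin{equation}\label{star}
\|u\|_-\le C\,\|\square u\|_-+C\,\|Eu\| .
\end{equation}
\end{lm}

\begin{proof}
Suppose first that $u$ is supported in $\{\vs\le-S\}$, with $S>S_0$. In the frame of Proposition~\ref{family}\eqref{triv},
\[
e^\vs\square=P+R,\qquad |Ru|_\omega\le Ce^{3\vs/8}\big(|u|_\omega+|\nabla u|_\omega\big).
\]
Put $\kappa=2+(n-1)/2$, so that $\|u\|_-$ is a fixed multiple of $|e^{\kappa\vs}u|_0$. Proposition~\ref{carleman} and the interior elliptic estimate for $e^\vs\square$ give
\begin{align*}
|e^{\kappa\vs}u|_0&\le C\,|e^{(\kappa+7/8)\vs}\square u|_0+C\,|e^{(\kappa+1/4)\vs}u|_0+C\,|e^{(\kappa+1/4)\vs}\nabla u|_0\\
&\le C\,|e^{\kappa\vs}\square u|_0+Ce^{-S/4}\,|e^{\kappa\vs}u|_0 .
\end{align*}
For large $S$ this yields $\|u\|_-\le C\|\square u\|_-$.

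Next, suppose that $u$ is supported in $\{\vs\ge S\}$. The Ricci form of $\Omega$ is $\Gamma$-invariant, hence bounded with respect to $\omega$. So $\Theta_b+\operatorname{Ric}\ge\frac34\Omega_b$ on this set when $S$ is large. Apply the Bochner--Kodaira inequality to $e^{-2\vs}u$. Since $|d\vs|^2_{\Omega_b}\le Ce^{-\vs}$, we get
\[
\Ree\,(\square u,e^{-4\vs}u)\ge\big(\tfrac34-Ce^{-S}\big)\|u\|_-^2 .
\]
Again $\|u\|_-\le C\|\square u\|_-$ for large $S$.

Fix such an $S$. For general $u$, use cutoff functions of $\vs$ whose derivatives are supported in $S\le|\vs|\le S+1$. The two estimates above and interior elliptic regularity give
\[
\|u\|_-\le C\|\square u\|_-+C\|u\|_{L^2(|\vs|\le S+2)} .
\]
Take $S_1=S+3$, and balls of radius $\delta$ whose overlap is bounded independently of $\delta$. By the Poincar\'e inequality on each ball, followed by elliptic regularity,
\begin{align*}
\|u\|_{L^2(|\vs|\le S+2)}&\le C\delta\,\|u\|_{H^1(|\vs|\le S+3)}+C_\delta\|Eu\|\\
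&\le C\delta\big(\|u\|_-+\|\square u\|_-\big)+C_\delta\|Eu\| .
\end{align*}
For small $\delta$ we obtain \eqref{star}.
\end{proof}

\begin{lm}\label{obstruction}
There is a linear map $g\mapsto c_b(g)\in\mathcal E_b$, defined on $L_b$-valued $(0,1)$-forms with $\|g\|_+<\infty$, such that $\|c_b(g)\|\le C\|g\|_+$ and the following holds. If $\db g=0$ and $c_b(g)=0$, then $g=\db v$ with $\|v\|\le C\|g\|_+$. The maps $c_b$ are compatible with the isomorphisms $\gamma^*L_b\simeq L_{b+\ell(\gamma)}$.
\end{lm}

\begin{proof}
By \eqref{star}, the functional $(\square u,Eu)\mapsto(u,g)$ is well defined and bounded. The Riesz theorem provides a unique pair $(w,c)$ minimizing $\|w\|_+^2+\|c\|^2$ among those with
\[
(u,g)=(\square u,w)+\langle Eu,c\rangle\quad\text{for all test forms }u .
\]
It depends linearly and equivariantly on $g$, and $\|w\|_++\|c\|\le C\|g\|_+$. Set $c_b(g)=c$.

If $c=0$, then $\square w=g$. Interior estimates show that $\db w$, $\db^*w$ and $f=\db^*\db w$ remain square integrable after multiplication by $e^{|\vs|}$. If also $\db g=0$, then $f=g-\db\db^*w$ is $\db$-closed.

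The metric $\omega$ is complete on $K$. So there are compactly supported cutoff functions tending to $1$, whose $\Omega_b$-gradients are bounded by $\epsilon\, e^{-\vs/2}$ with $\epsilon\to0$. They justify the integration by parts $\|f\|^2=(\db w,\db f)=0$. Hence $v=\db^*w$ solves $\db v=g$. In the same way, $\|v\|^2=(w,g)\le C\|g\|_+^2$.
\end{proof}

When $r>1$, the space $\mathcal E_b$ has infinite dimension, and we have no control on the range of $c_b$. The next result shows that, for suitable $b$, the obstruction hardly affects a prescribed compact set.

\begin{pr}\label{approx}
Let $C'\subset K$ be compact and $\epsilon>0$. There is $B>0$ such that, for every sufficiently large $T$, some $b$ has the following properties. First, $T<\vs_b<T+B$ on $C'$. Second, for every smooth section $p_0$ of $L_b$ supported in $C'$ with $\|\db p_0\|\le e^{-3T}\|p_0\|$, there is $s\in H^0(K,L_b)$ with
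\[
\|s-p_0\|\le\epsilon\|p_0\| .
\]
\end{pr}

\begin{proof}
Let $T,B>0$. For a section $p$ and a Borel set $X\subset K$, put
\[
\mathfrak e(p,X)=\int_X\big(|p|^2+e^{6T}|\db p|^2\big)\,dV_{\Omega_b}.
\]
Let $\mathcal H_b$ be the completion, for the norm $\mathfrak e(p,K)^{1/2}$, of the smooth sections of $L_b$ with compact support in $\{T<\vs<T+B\}$. For $p\in\mathcal H_b$, the form $\db p$ is $\db$-closed on $K$, and
\begin{equation}\label{small}
\|\db p\|_+\le e^{2B-T}\|p\|_{\mathcal H_b}.
\end{equation}
Thus $p\mapsto c_b(\db p)$ is a bounded operator $\mathcal H_b\to\mathcal E_b$. Let $U_b$ be the partial isometry in its polar decomposition. Then $Q_b=U_b^*U_b$ is the orthogonal projection onto the orthogonal complement of its kernel.

For an orthonormal basis $\{a\}$ of $\mathcal E_b$, define the measure
\[
\mu_b(X)=\sum_a\mathfrak e(U_b^*a,X).
\]
If $p_0\in\mathcal H_b$ is supported in $C'$, the Cauchy--Schwarz inequality gives
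\begin{equation}\label{proj}
\|Q_bp_0\|_{\mathcal H_b}^2=\sum_a|\langle p_0,U_b^*a\rangle|^2\le\mu_b(C')\,\|p_0\|^2_{\mathcal H_b}.
\end{equation}

We now average over $b$. Let $\mu_b^i(X)$ be the part of the sum contributed by the fibre at $y_i$; it is zero unless $|\sigma(y_i)+b|\le S_1$. Since $U_b^*$ is a contraction, $\mu_b^i(K)\le n$.

These quantities are Borel functions of $b$. Indeed, by Proposition~\ref{family}\eqref{borel}, a countable family of test sections and test forms has Borel Gram matrices, and $c_b$ and $U_b$ are obtained from these by Gram--Schmidt orthogonalization and strong limits.

By equivariance, the fibre at $\gamma y_i$ contributes $\mu^i_{b+\ell(\gamma)}(\gamma^{-1}F)$ to $\mu_b(F)$. Therefore
\begin{align*}
\int_\R\mu_b(F)\,db&=\sum_{i,\gamma}\int_\R\mu^i_{b+\ell(\gamma)}(\gamma^{-1}F)\,db\\
&=\sum_i\int_\R\mu_b^i(K)\,db\le 2nNS_1 .
\end{align*}
The same bound holds for each translate of $F$, and finitely many translates cover $C'$. Hence $\int_\R\mu_b(C')\,db\le D$, with $D$ \emph{independent of $T$ and $B$}.

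The values of $b$ for which $T<\vs_b<T+B$ on $C'$ form an interval of length $B-\operatorname{osc}_{C'}\sigma$. Fix $B$ so large that this length exceeds $16D/\epsilon^2$. For every $T$, the interval then contains some $b$ with $\mu_b(C')\le\epsilon^2/16$.

Let $p_0$ be as in the statement, so that $\|p_0\|_{\mathcal H_b}\le2\|p_0\|$. Put $p=p_0-Q_bp_0$. By \eqref{proj}, $\|p-p_0\|\le\frac\epsilon2\|p_0\|$. Moreover $c_b(\db p)=0$. By Lemma~\ref{obstruction} and \eqref{small}, we have $\db p=\db v$ with $\|v\|\le Ce^{2B-T}\|p_0\|$. For large $T$, the section $s=p-v$ has the required properties.
\end{proof}

\begin{te}\label{embedding}
Let $M$ be a compact \lck\ manifold of dimension $n\geq2$, not globally conformal K\"ahler, with minimal presentation $(K,\Gamma)$ of any rank. Suppose that its Morse--Novikov class is of compact type. Then, for every compact $C\subset K$, there are a holomorphic line bundle $L$ on $K$ and sections $s_0,\dots,s_{2n+1}\in H^0(K,L)$ such that $[s_0:\dots:s_{2n+1}]$ is a holomorphic embedding of a neighbourhood of $C$ in $\CP{2n+1}$.
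\end{te}

\begin{proof}
Take compact sets $C\Subset C_1\Subset C'$. Apply Proposition~\ref{approx} to $C'$, with $\epsilon$ small and then $T$ large, as specified below.

Let $x\in C_1$ and $\lambda=e^{\vs(x)}$. Choose holomorphic coordinates $z$ centred at $x$, on a ball of fixed size contained in $C'$. By Proposition~\ref{family}\eqref{curv}, on this ball $\Theta_b$ is comparable with $\lambda\omega$, and it has a potential $\phi$ with $\|\phi\|_{C^3}\le C\lambda$. Subtract the pluriharmonic part of the Taylor polynomial of order two. On a smaller ball, of radius independent of $x$ and $T$, we then have
\[
c\lambda|z|^2\le\phi\le C\lambda|z|^2 .
\]
Let $e_x$ be a holomorphic frame of $L_b$ with $|e_x|^2=e^{-\phi}$. Let $\chi$ be a fixed cutoff function supported in the smaller ball and equal to $1$ near $x$. Put $w=\sqrt\lambda\,z$ and
\[
p_{x,0}=\chi e_x,\qquad p_{x,j}=\chi\,w_j\,e_x\quad(1\le j\le n).
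\]
The norms $\|p_{x,j}\|$ lie between two positive constants, while $\|\db p_{x,j}\|\le Ce^{-c\lambda}$. As $\lambda>e^T$, Proposition~\ref{approx} applies to all these sections when $T$ is large. It gives global holomorphic sections $s_{x,j}$ with $\|s_{x,j}-p_{x,j}\|\le C\epsilon$.

Fix $R>0$. By Cauchy's estimates, on $\{|w|\le R\}$ the functions $s_{x,j}/e_x$ differ from $1,w_1,\dots,w_n$ by at most $C_R\epsilon$ in the $C^1$ norm. For small $\epsilon$ they define an injective immersion of this ball, and $|s_{x,0}(x)|\ge1/2$.

If $y\in C_1$ is outside the ball, the mean value inequality in the frame $e_y$ gives $|s_{x,0}(y)|\le C(\epsilon+e^{-cR^2})$. Choose $R$ large, and then $\epsilon$ small, so that this is less than $1/4$. Given distinct $x,y\in C_1$, either one lies in the ball of the other, or
\[
|s_{x,0}(x)\,s_{y,0}(y)|>|s_{x,0}(y)\,s_{y,0}(x)| .
\]
In both cases $H^0(K,L_b)$ separates $x$ and $y$. It also has no base point on $C_1$, and it separates tangent vectors there.

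By compactness, a finite-dimensional subspace has the same properties on $C_1$. It embeds the interior of $C_1$ in a projective space. The union of the secant and tangent lines of the image has complex dimension at most $2n+1$. By Sard's theorem, a generic linear projection to $\CP{2n+1}$ is still an injective immersion. Its restriction to a relatively compact neighbourhood of $C$ is an embedding.
\end{proof}

\section{Dilation factors and examples}\label{dil}

\begin{proof}[Proof of the Theorem in the Introduction]
Suppose that (1) fails. By Theorem~\ref{embedding} and Lemma~\ref{regular}, $\rho$ lies in a proper algebraic subset of $\Hom(\Gamma,\C^*)\simeq(\C^*)^r$ defined over $\Q$. This gives the polynomial equation.

Assume moreover that $H_1(K,\Z)$ and $H_2(K,\Z)$ are finitely generated. The zero class is of compact type, so $H^2_\theta(M)\ne0$. By the Cartan--Leray spectral sequence,
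\[
H^{2-q}\big(\Gamma,H^q(K,\R)\otimes\rho^{-1}\big)\ne0\quad\text{for some }q\le 2 .
\]
A finite-dimensional representation of $\Z^r$ has zero cohomology unless it contains the trivial character. Since $\rho\neq1$, we get $q\in\{1,2\}$, and $\Gamma$ has a common eigenvector in $H^q(K,\R)$ with character $\rho$. The group $\Gamma$ acts on a lattice in this space by commuting invertible integer matrices. So the numbers $\rho(\gamma)$ are algebraic units, and they lie in a single number field of degree at most $b_q(K)$.

Finally, suppose that $M$ is homotopy equivalent to a compact K\"ahler manifold. By Wang's theorem, the non-regular characters of $\Gamma$ form a finite union of torsion translates of proper subtori. Each of these is contained in $\{z:z(\gamma)=1\}$ for some $\gamma\neq0$. As $\rho$ is injective, it is regular, and Theorem~\ref{embedding} applies.
\end{proof}

\begin{co}\label{cons}
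Let $M$ be as in Theorem~\ref{embedding}. Then:
\begin{enumerate}
\item the global meromorphic functions on $K$ separate points and give local coordinates at every point;
\item every compact analytic subset of $K$ is projective; in particular, so is every connected complex submanifold of $M$ which is compact and on which the Lee form is exact.
\end{enumerate}
\end{co}

\begin{proof}
For (1), take quotients of linear combinations of the sections $s_j$. For (2), apply Chow's theorem, and note that a submanifold on which $\theta$ is exact lifts to $K$.
\end{proof}

\begin{co}
Let $M$ be a compact \lck\ manifold with $b_1(M)=1$, not globally conformal K\"ahler. If $K$ does not satisfy \textup{(1)} of the Theorem in the Introduction, then $M$ has only finitely many Lee classes, and their dilation factors are algebraic.
\end{co}

\begin{proof}
No Lee class of $M$ is zero \cite{Vai}, so they all have the same minimal cover. A proper algebraic subset of $\C^*$ defined over $\Q$ is a finite set of algebraic numbers.
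\end{proof}

\begin{ex}
A class of compact type need not vanish. Blow up a point in an \lck\ manifold with potential, of any rank, and take the usual \lck\ metric on the blow-up. Its Morse--Novikov class is a non-zero multiple of the class obtained by summation from one lift of the exceptional divisor. So it is of compact type.
\end{ex}

\begin{ex}\label{exOT}
Let $M$ be an \lck\ Oeljeklaus--Toma manifold, a quotient of $\mathbb H^s\times\C$. Up to constants, the K\"ahler potential is $(y_1\cdots y_s)^{-1}+|z_{s+1}|^2$, where $y_j=\operatorname{Im}z_j$ \cite{OT,PV}. Fixing the $y_j$ gives a map from a real torus $T^{s+2}$ to $K$. The pull-back of $\Omega$ is a multiple of $i\,dz_{s+1}\wedge d\bar z_{s+1}$, whose class is non-zero. Letting $y_1\to\infty$ moves the torus away from every compact subset of $K$. Hence all the forms $\gamma^*\eta_i$ in \eqref{decomp} would pull back to exact forms, and $[\Omega]$ is not of compact type. This agrees with Lemma~\ref{regular}, since the dilation factors are units.
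\end{ex}

\begin{re}
The following table summarizes the situation. By ``$K$ embeds'' we mean statement (1) of the Theorem in the Introduction.
\end{re}

\begin{small}
\begin{center}
\begin{tabular}{|m{.5\textwidth}|c|m{.24\textwidth}|}
\hline
\textbf{Statement} & \textbf{Status} & \textbf{Reference}\\ \hline
$[\Omega]$ of compact type $\Rightarrow$ $K$ embeds & True & Theorem~\ref{embedding}\\ \hline
Algebraically independent dilation factors of a basis $\Rightarrow$ $K$ embeds & True & Lemma~\ref{regular}\\ \hline
K\"ahler homotopy type $\Rightarrow$ $K$ embeds & True & Section~\ref{dil}\\ \hline
$[\Omega]$ is always of compact type & False & Example~\ref{exOT}\\ \hline
$K$ always embeds & Not decided here & \\ \hline
\end{tabular}
\end{center}
\end{small}

\section{Background}\label{background}

We list the standard results used above.

\emph{The analytic Fredholm theorem.} A holomorphic family of Fredholm operators on $\C$ which is invertible at one point is invertible outside a discrete set.

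\emph{Grauert's theorem.} For a holomorphic family $V_s$ of holomorphic vector bundles on a compact complex manifold, the set $\{s:H^0(V_s)\neq0\}$ is analytic.

\emph{Gauduchon's theorem} \cite{Gau}. Every conformal class of Hermitian metrics on a compact complex manifold contains a metric with $dd^c\omega^{n-1}=0$. For this metric, the equation $\operatorname{tr}_\omega dd^c\varphi=f$ is solvable if and only if $\int f\omega^n=0$.

\emph{The Bochner--Kodaira inequality} \cite[Chapter VII]{Dem}. On a K\"ahler manifold $(K,\Omega)$, let $L$ have curvature $\Theta$. Let $u$ be a compactly supported $L$-valued $(0,1)$-form, and suppose that $\Theta+\operatorname{Ric}\ge c\,\Omega$ on its support. Then $\|\db u\|^2+\|\db^*u\|^2\ge c\|u\|^2$.

\emph{Interior elliptic estimates.} These bound two derivatives of $u$ in $L^2$ on a ball, in terms of $u$ and of an elliptic operator of order two applied to $u$ on a larger ball. The constants depend only on bounds for the coefficients. By Proposition~\ref{family}\eqref{curv}, such bounds hold uniformly in $b$, in radial gauges, in the two situations we used. One is $e^\vs\square$ on $\omega$-balls of fixed radius, where $\vs$ is bounded above. The other is $\square$ on $\Omega_b$-balls of fixed radius, where $\vs\ge0$.

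\emph{Wang's theorem} \cite{Wan}. If $X$ is compact K\"ahler, then for all $j$ and $k$ the set $\{z\in\Hom(\pi_1(X),\C^*):\dim H^j(X,\C_z)\ge k\}$ is a finite union of torsion translates of subtori.

\end{document}
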